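\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\bbA}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\oo}{\mathfrak o}
\newcommand{\dd}{\mathfrak d}
\newcommand{\HH}{\mathfrak H}
\newcommand{\BB}{\mathcal B}
\newcommand{\YY}{\mathcal Y}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\tr}{tr}
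\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Nrd}{Nrd}

\begin{document}
\title[Hermitian and quaternionic modular varieties of general type]{Sharp bounds for Hermitian and quaternionic modular varieties of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all arithmetic quotients attached to the split unitary group $\mathrm U(n,n)$ of an imaginary quadratic field are of general type when $n\geq4$, and that all those attached to the corresponding group over a definite quaternion algebra are of general type when $n\geq3$. Neither bound can be lowered. The bounds previously known for all fields and all algebras were $12$ and $7$, by work of Horinaga and Maeda. The proof bounds the number of conditions imposed on a cusp form by the boundary and by the noncanonical singularities in terms of mean values of Siegel type. Five remaining groups are treated with theta series of the lattice $E_8$.
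\end{abstract}
\maketitle

\section{Introduction}

Modular varieties tend to be of general type once their dimension is large. This was shown for the moduli spaces of principally polarized abelian varieties by Tai, Freitag, and Mumford \cite{Tai,Fr,Mu83}, and for orthogonal modular varieties by Ma \cite{Ma}. Horinaga and Maeda \cite{HM2} recently gave bounds for the classical tube domains that do not depend on the arithmetic subgroup. We determine the best possible bounds in their unitary and quaternionic families.

\subsection{Kodaira dimension}
Let $A$ be either an imaginary quadratic field $E$, with discriminant $-D$, or a definite quaternion algebra $B$ over $\Q$. Give $V=A^{2n}$ the skew Hermitian form $\langle x,y\rangle=x^*J_ny$ with $J_n=\left(\begin{smallmatrix}0&I_n\\-I_n&0\end{smallmatrix}\right)$, and let $H=H_{A,n}$ be its connected isometry group. Thus $H(\R)$ is $\mathrm U(n,n)$ or $\mathrm{SO}^*(4n)$. We denote the symmetric domain by $\HH$ and its quotient by an arithmetic subgroup $\Gamma\subset H(\Q)$ by $X_\Gamma$.

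According to \cite[Theorem~1.1]{HM2}, for $A=E$ every $X_\Gamma$ is of general type if $n\geq13$ is odd or if $n>c_E$ is even. Here $c_E\in\{2,4,6,8\}$ depends on the field and equals $8$ for $D=3$. For $A=B$ the same holds if $n\geq7$.

\begin{thm}\label{thm:main}
Let $\Gamma\subset H_{A,n}(\Q)$ be any arithmetic subgroup.
\begin{enumerate}
\item If $A=E$, then $X_\Gamma$ is of general type for all $n\geq4$. If $D>31$, it is also of general type for $n=3$.
\item If $A=B$, then $X_\Gamma$ is of general type for all $n\geq3$.
\end{enumerate}
The bounds $4$ and $3$ are sharp. The quotient by the full modular group is not of general type for $E=\Q(\sqrt{-3})$ and $n=3$, nor for the Hurwitz quaternions and $n=2$.
\end{thm}

The varieties in part~(1) include the moduli spaces of polarized abelian varieties of split Weil type of every dimension $2n\geq8$. The earlier criterion for unitary groups in \cite[Theorem~2.3]{HM1} concerns Hermitian spaces of odd dimension and does not apply to them. We do not decide the case $n=3$ for the ten fields with $4\leq D\leq31$, and we do not treat the symplectic family of \cite{HM2}.

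Theorem~\ref{thm:main} extends below the range in which the singularities are known to be canonical \cite{HM1,HM2}. We show that all noncanonical singularities in our range, including those on the boundary, come from reflections of order six of $V$. They impose a vanishing condition along the fixed loci of these reflections.

\subsection{Construction of cusp forms}
The proof in \cite{HM2} uses lifts of elliptic modular forms, and is limited by the weights of these lifts. We use cusp forms of large weight with a proportionally large order of vanishing. One may assume that $\Gamma$ is the stabilizer of a lattice of a special kind, which we call reduced. At each point of $\HH$ the lattice assigns a height to every isotropic subspace of $V$. Let $R(\beta)$ be the mean over $X_\Gamma$ of the number of nonzero isotropic subspaces of height less than $(4\pi\beta/r)^r$, where $r$ is the dimension of the subspace.

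\begin{thm}[Theorem~\ref{thm:existence}]
Let $\Gamma$ be the stabilizer of a reduced lattice, with $n\geq3$, and fix a toroidal compactification of $X_\Gamma$. If $R(\beta)<1$, there is a nonzero cusp form of some weight $k$ that has order at least $\beta k$ along every boundary divisor.
\end{thm}

Counting Fourier--Jacobi coefficients is Tai's method \cite{Tai}. For $\mathrm{Sp}_{2n}(\Z)$ he needs only the cusp of corank one, because of an inequality of Barnes and Cohn \cite{BC}. For a general lattice we count at all cusps. The necessary uniform bound for spaces of Jacobi forms is proved by rescaling sections to their leading monomials, an idea from the theory of Okounkov bodies \cite{Ka,WN}. It also applies along the fixed loci of reflections, where the count is analogous to that for branch divisors in \cite{GHS}.

We compute $R(\beta)$ from the residues of Eisenstein series and show that it is largest for the standard lattice. The resulting estimates suffice except for five lattices with $n=4$ and $D\in\{3,4\}$. For these we attach harmonic coefficients to the Hermitian theta series of Cohen and Resnikoff \cite{CR} and obtain cusp forms of weights $7$ and $6$. For $A=B$ and $n=3$ we also use Yamana's lift \cite{Ya}, in the form given in \cite{HM2}.

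\section*{Notation and conventions}
Put $\delta=1$ for $A=E$ and $\delta=2$ for $A=B$. In the second case $D$ is the product of the finite ramified primes. We fix a maximal order $\OO\subset A$, and lattices in $V$ are $\OO$-lattices. We write $L^\vee$ for the dual of $L$ and $\Gamma_L$ for its stabilizer in $H(\Q)$. The standard lattice $L_0=\OO^{2n}$ has the basis $e_1,\dots,e_n,f_1,\dots,f_n$. Isotropic means totally isotropic.

A point of $\HH$ is written $Z=X+iY$, with $X,Y$ Hermitian over $A\otimes\R$ and $Y>0$. The determinant of a quaternionic Hermitian matrix is the Moore determinant, and $(T,S)=\operatorname{Re}\tr(TS)$. A modular form $F$ of weight $k$ transforms by $\Nrd(cZ+d)^{k/\delta}$ times a character of finite order, so that $|F|^2\det Y^k$ is invariant. For $A=B$ our weights are twice those of \cite{HM2}. The canonical weight is
\[
 w=2n\quad(A=E),\qquad w=4n-2\quad(A=B).
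\]
Let $N=\dim\HH$ and $\omega=-dd^c\log\det Y$, where $dd^c=\frac{i}{2\pi}\partial\bar\partial$. Volumes and means over $X_\Gamma$ refer to $\omega^N/N!$. By proportionality \cite{Mu77}, the space of cusp forms with trivial character satisfies
\begin{equation}\label{eq:HM}
 \dim S_k(\Gamma)=(\vol(X_\Gamma)+o(1))\,k^N
\end{equation}
as $k\to\infty$ through the multiples of a suitable integer.

\section{Lattices and mean values}

\subsection{Reduced lattices}
Let $p$ be a prime, not split in $E$ if $A=E$. If $A_p=A\otimes\Q_p$ is a division algebra, put $m=n$ and $\oo=\OO_p$, and let $\Pi$ be a uniformizer. If $A_p=\mathrm{Mat}_2(\Q_p)$, Morita equivalence turns $L_{0,p}$ into a sum of $m=2n$ hyperbolic planes over $\oo=\Z_p$ with a symmetric form. It doubles the dimensions of subspaces, and turns Hermitian matrices and their determinants into alternating matrices and their Pfaffians. In this case we work in the quadratic space, again with a hyperbolic basis $e_i,f_i$, and put $\Pi=p$. For $0\leq t\leq m$ define
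\[
 L^{(t)}=\bigoplus_{i\leq t}e_i\Pi\oo\ \oplus\ \bigoplus_{i>t}e_i\oo\ \oplus\ \bigoplus_{i}f_i\oo .
\]
A lattice $L$ has \emph{type} $t_p=t$ at $p$ if $L_p\in H(\Q_p)L^{(t)}$. Then $\Pi L_p^\vee\subset L_p\subset L_p^\vee$. At a prime split in $E$ we allow only the type $t_p=0$, meaning $L_p\in H(\Q_p)L_{0,p}$. We call $L$ \emph{reduced} if it has a type at every prime and, for $A=E$, satisfies $t_p\leq n/2$ at every inert prime.

\begin{lem}\label{lem:reduced}
After conjugation by a map $Z\mapsto cZ$ with $c\in\Q_{>0}$, every arithmetic subgroup $\Gamma\subset H(\Q)$ preserves a reduced lattice.
\end{lem}
\begin{proof}
The closure of $\Gamma$ in $H(\Q_p)$ is compact, and it preserves $L_{0,p}$ for almost all $p$. If $p$ splits in $E$, it lies in a conjugate of $\mathrm{GL}_{2n}(\Z_p)$. Otherwise it fixes a point of the building. By \cite{BT}, it therefore preserves a norm that is split by a hyperbolic basis with $\|e_i\|\,\|f_i\|=1$. The unit ball of this norm is isometric to some $L^{(t)}$. The isometry can be taken in $H(\Q_p)$, because in the orthogonal case $L^{(t)}$ has an automorphism of determinant $-1$. These local lattices define a lattice preserved by $\Gamma$. If $t_p>n/2$ at an inert prime, replace $L_p$ by its dual and apply $\diag(pI_n,I_n)$. This changes $t_p$ to $n-t_p$ and keeps the other types.
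\end{proof}

From now on $L$ is reduced. The following constants describe the four local cases.
\[
\begin{array}{l|cccc}
 A_p & q & a & a' & e\\ \hline
 \text{unramified quadratic field} & p^2 & 1/2 & 1/2 & 1\\
 \text{ramified quadratic field} & p & 1 & 0 & 2\\
 \text{quaternion division algebra} & p^2 & 1/2 & 0 & 2\\
 \mathrm{Mat}_2(\Q_p) & p & 0 & 0 & 2
\end{array}
\]
Let $\mathrm{Gr}_{p,r}$ be the $H(\Q_p)$-orbit of an isotropic subspace of $V$ of dimension $r$, with the probability measure invariant under the stabilizer $K_p$ of $L_{0,p}$. Put $r'=rm/n$. For $\eps\in\{0,\pm1\}^m$ with $r'$ nonzero entries, let $W_\eps$ be spanned by the $e_i$ with $\eps_i=1$ and the $f_i$ with $\eps_i=-1$. In the orthogonal case with $r'=m$, only one parity of the number of negative entries occurs in $\mathrm{Gr}_{p,r}$. Let $I_p\subset K_p$ be the stabilizer of the flag $\langle f_1\rangle\subset\langle f_1,f_2\rangle\subset\cdots$ modulo $\Pi$. It preserves every $L^{(t)}$.

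\begin{lem}\label{lem:cells}
The space $\mathrm{Gr}_{p,r}$ is the disjoint union of the orbits $I_pW_\eps$. Their measures are proportional to $q^{\sum_i\eps_ib_i/2}$, where $b_i=a+\sum_{j>i}(2-|\eps_j|)$.
\end{lem}
\begin{proof}
Modulo $\Pi$, the group $K_p$ acts through a finite unitary, symplectic, unitary, or split orthogonal group, respectively. The orbits are the preimages of the Schubert cells. The root groups of the finite group have $q$ elements for $\pm x_i\pm x_j$ and $q^a$ elements for $\pm2x_i$. The cell of $\eps$ is the product of the root groups of the positive roots $\alpha$ with $\alpha(\eps)>0$. The number of positive roots of each kind with $\alpha(\eps)\neq0$ does not depend on $\eps$. Hence the formula follows from $\sgn(\eps_i+\eps_j)+\sgn(\eps_i-\eps_j)=\eps_i(2-|\eps_j|)$.
\end{proof}

\subsection{Heights of isotropic subspaces}
Let $W\subset V$ be isotropic with basis $x_1,\dots,x_r$. Let $U_W$ be the space of maps $S=\sum x_iS_{ij}\langle x_j,\cdot\,\rangle$ with $(S_{ij})$ Hermitian. Then $1+U_W$ is the center of the unipotent radical of the stabilizer of $W$. Put $\Lambda_W=\{S\in U_W\mid SL\subset L\}$. A positive definite element of $\Lambda_W$ is called a \emph{positive translation} of $L$ of rank $r$.

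Let $\dd_L$ be the positive generator of the subgroup of $\Q$ generated by the numbers $\det(S_{ij})$ for $S\in\Lambda_W$. For $Z=g(iI_n)$ put $(x,y)_Z=(g^{-1}x)^*(g^{-1}y)$. The \emph{height}
\[
 \hgt_{L,Z}(W)=\dd_L\det\bigl((x_i,x_j)_Z\bigr)
\]
does not depend on the basis. Neither does $|\dd_L/\dd_{L_0}|_p$, which is defined by the same recipe on all of $\mathrm{Gr}_{p,r}$. Put
\[
 \kappa_r=1+\delta(2n-r-1),\qquad \sigma_{p,r}=\int_{\mathrm{Gr}_{p,r}}|\dd_L/\dd_{L_0}|_p^{\kappa_r}.
\]

Let $\xi(u)=\pi^{-u/2}\Gamma(u/2)\zeta(u)$ and $\zeta_B(u)=\zeta(u)\zeta(u-1)\prod_{p\mid D}(1-p^{1-u})$. Define $\phi_0(u)=\xi(u)/\xi(u+1)$ and
\[
 \phi(u)=\frac{2\pi}{\sqrt D\,u}\frac{\zeta_E(u)}{\zeta_E(u+1)}\quad(A=E),\qquad
 \phi(u)=\frac{4\pi^2}{D\,u(u+1)}\frac{\zeta_B(u)}{\zeta_B(u+2)}\quad(A=B).
\]
At the poles we agree that $\phi(\delta)$ means the residue of $\phi$ and that $\phi_0(1)=3/\pi$. With $\rho_i=\frac12+\delta(n-i)$, put
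\begin{equation}\label{eq:cr}
 c_r=\prod_{i\leq r}\Bigl(\phi_0(2\rho_i)\prod_{r<j\leq n}\phi(\rho_i-\rho_j)\prod_{i<j\leq n}\phi(\rho_i+\rho_j)\Bigr).
\end{equation}

\begin{prop}\label{prop:mean}
The factor $\sigma_{p,r}$ depends only on the type of $L$ at $p$. The mean number of isotropic subspaces of dimension $r$ and height less than $y$ is $c_r\kappa_r^{-1}y^{\kappa_r}\prod_p\sigma_{p,r}$. Thus
\begin{equation}\label{eq:R}
 R(\beta)=\sum_{r=1}^n\frac{c_r}{\kappa_r}\Bigl(\frac{4\pi\beta}{r}\Bigr)^{r\kappa_r}\prod_p\sigma_{p,r}.
\end{equation}
\end{prop}
\begin{proof}
Let $W=\langle e_1,\dots,e_r\rangle$. For $g\in H(\bbA)$ let $\hgt(g)$ be the height of $W$ for the lattice $g_{\mathrm{fin}}L$ at $g_\infty(iI_n)$. Under left translation by the stabilizer of $W$, the function $\hgt^{-\kappa_r}$ transforms by the modulus character. The integral over $K_p$ of its local factor is therefore invariant under right translation. This integral is $\sigma_{p,r}$, which proves the first assertion.

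Let $G$ be the simply connected cover of the derived group of $H$, and let $P\subset G$ be the stabilizer of $W$. By strong approximation and unfolding, the mean is the volume of $\{g\in P(\Q)\backslash G(\bbA)\mid\hgt(g)<y\}$ divided by that of $G(\Q)\backslash G(\bbA)$. Use the Iwasawa decomposition with respect to the stabilizer $K$ of $(L_0,iI_n)$. It expresses the mean as
\[
 c\,\frac{y^{\kappa_r}}{\kappa_r}\int_K\hgt(k)^{-\kappa_r}\,dk=c\,\frac{y^{\kappa_r}}{\kappa_r}\prod_p\sigma_{p,r},
\]
where $c$ does not depend on $L$. By the method of Langlands \cite{La}, in the form of \cite[Section~2]{FMT}, the constant $c$ is the residue of $\sum_W\hgt_{L_0,Z}(W)^{-s}$ at $s=\kappa_r$. This residue is the product, over the roots in the unipotent radical of $P$, of the spherical intertwining integrals of rank one at $\rho$, with the factor of the simple root replaced by its residue in $s$.

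For a long root the integral is that of $\mathrm{SL}_2(\Q)$, namely $\phi_0(u)$. For a short root it is that of $\mathrm{SL}_2(A)$, namely
\[
 \frac1{\operatorname{covol}(\OO)}\int_{A\otimes\R}(1+|x|^2)^{-u-\delta}\,dx\cdot\frac{\zeta_A(u)}{\zeta_A(u+\delta)}.
\]
This is $\phi(u)$, since $\operatorname{covol}(\OO)$ is $\sqrt D/2$ or $D/4$. For the simple root one has $du/ds=1$ if $r<n$ and $du/ds=2$ if $r=n$, which accounts for our conventions at the poles. Hence $c=c_r$.
\end{proof}

Put $b_i^{(t)}=a'+\sum_{j<i}(2-|\eps_j|)$ for $i\leq t$ and $b_i^{(t)}=b_i$ for $i>t$. These numbers depend only on the support of $\eps$. Summing over the supports $J\subset\{1,\dots,m\}$ of size $r'$, define
\[
 \Sigma_t=\sum_J\prod_{i\in J}\bigl(q^{b_i^{(t)}/2}+q^{-b_i^{(t)}/2}\bigr).
\]

\begin{lem}\label{lem:local}
If $L$ has type $t$ at $p$, then $\sigma_{p,r}\leq\Sigma_t/\Sigma_0\leq1$. If $p\mid D$, we also have $\sigma_{p,1}\leq1-\mu_t+p^{-\kappa_1}$, where $\mu_t$ is the total measure of the $I_p$-orbits of the lines spanned by $e_1,\dots,e_t$.
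\end{lem}
\begin{proof}
We may take $L_p=L^{(t)}$. The integrand of $\sigma_{p,r}$ is then constant on the orbits of $I_p$. Use the coordinate basis of $W_\eps$. Put $u_i=1$ if $i\leq t$ and $\eps_i=1$, put $u_i'=1$ if $i\leq t$ and $\eps_i=-1$, and let these numbers be zero otherwise. Then
\begin{equation}\label{eq:entries}
 SL^{(t)}\subset L^{(t)}\iff S_{ij}\in\Pi^{u_i-u_j'}\oo\ \text{ for all }i,j.
\end{equation}
Hence the integer $\ord_p(\dd_L/\dd_{L_0})$ is at least $(\eps_1+\dots+\eps_t)/e$. If $p\mid D$ and $r=1$, it is thus always nonnegative, and it is positive on a set of measure at least $\mu_t$. This gives the second assertion.

By the table, $p^{\kappa_r/e}=q^{(a+a'+2m-r'-1)/2}$. For $i\leq t$ in the support of $\eps$ we have $b_i+b_i^{(t)}=a+a'+2m-r'-1$. So multiplying the weight in Lemma~\ref{lem:cells} by $p^{-\kappa_r(\eps_1+\dots+\eps_t)/e}$ replaces $b_i$ by $-b_i^{(t)}$ for $i\leq t$. Summation over the signs gives $\sigma_{p,r}\leq\Sigma_t/\Sigma_0$. A parity condition halves both sums, because one exponent in each is then zero.

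Finally, reverse the order of the first $t$ coordinates in $\Sigma_t$. This permutes the supports and turns $b_i^{(t)}$ into $a'+\sum_{i<j\leq t}(2-|\eps_j|)$, which lies between $0$ and $b_i$. Thus $\Sigma_t\leq\Sigma_0$ term by term.
\end{proof}

\subsection{Mirrors}
An element $s\in H(\Q)$ is a \emph{hexaflection} if there is a decomposition $V=vA\oplus v^\perp$ such that $s$ is trivial on $v^\perp$ and $sv=v\zeta$ with $\zeta^2-\zeta+1=0$. Its fixed locus in $\HH$ has codimension $w/2$, and $s$ acts on the normal space as a primitive sixth root of unity. If $s\in\Gamma_L$, we call this locus a \emph{mirror} of $L$. For $A=E$ there are no mirrors unless $D=3$.

\begin{lem}\label{lem:split}
Suppose that the semisimple part of $\gamma\in\Gamma_L$ is a hexaflection $s$. Then $s\in\Gamma_L$ and $L=(L\cap vA)\oplus(L\cap v^\perp)$. Moreover $t_3\neq0$, and $t_3\neq2n$ if $A_3=\mathrm{Mat}_2(\Q_3)$.
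\end{lem}
\begin{proof}
The unipotent part of $\gamma$ is trivial on the anisotropic line $vA$. So $\gamma$ is annihilated by $(x^2-x+1)(x-1)^l$ for some $l$. The two factors generate the unit ideal of $\Z[x]$, and therefore $L$ splits as stated. The element $s$ agrees with $\gamma$ on the first summand and is trivial on the second, so it preserves $L$. The pure element $\langle v,v\rangle$ commutes with $\zeta$, so its norm lies in $3\Q^{\times2}$. Hence the first summand is not self-dual at $3$ for any rational multiple of the form. This excludes the stated types.
\end{proof}

Let $A=E$ and $D=3$. A point $Z$ splits $V\otimes\R$ into two orthogonal definite subspaces. Write $v=v^++v^-$ accordingly, with $|v^+|_Z>|v^-|_Z$, and put
\begin{equation}\label{eq:mu}
 \mu_v(Z)=\frac{|v^-|_Z^2}{|v^+|_Z^2-|v^-|_Z^2}.
\end{equation}
Let $R'(\beta')$ be the mean number of mirrors with $\mu_v(Z)<\beta'$. For the other fields put $R'=0$. For $A=B$ we use only $\beta'=0$, and put $R'(0)=0$.

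\begin{prop}\label{prop:mirrors}
For $A=E$ and $D=3$ there are finitely many mirrors modulo $\Gamma_L$, and
\[
 R'(\beta')\leq\frac{3^{t_3}-1}{3}\cdot\frac{(2\pi/3)^{2n}}{(n-1)!^2}\int_0^{\beta'}(x+x^2)^{n-1}\,dx .
\]
\end{prop}
\begin{proof}
Put $Q(v)=\langle v,v\rangle/\sqrt{-3}$. Each mirror gives six generators $v$ of an orthogonal summand of $L$. At each prime, either $\langle v,v\rangle$ is a unit, or $t_p>0$, $\langle v,v\rangle$ is a uniformizer, and $v\in\Pi L_p^\vee$. At $3$ the second alternative holds. So $Q(v)=\pm c$, where $c$ is a product of distinct inert primes with $t_p>0$. Each of these finitely many values is taken on finitely many orbits \cite{Bo}.

By Siegel's mean value formula \cite{We}, the mean number of $v$ with $Q(v)=\pm c$ that satisfy these local conditions and $\mu_v<\beta'$ is the product of the local densities. Normalize the measures by $L_0$, whose Euclidean covolume is $(3/4)^n$. For each sign the density at infinity is
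\[
 c^{2n-1}\frac{(2\pi)^{2n}}{(n-1)!^2}\int_0^{\beta'}(x+x^2)^{n-1}\,dx .
\]
A quadratic form whose reduction is split of rank $2l$ represents a unit with density $1-p^{-l}$ times the volume of the lattice. Write $t=t_p$. At $3$ the density is $3^{t-2n}(1-3^{-t})$, and at a split prime it is less than one. At an inert prime it is $p^{-2t}(1-p^{2t-2n})$ if $p\nmid c$ and $p^{1+2t-4n}(1-p^{-2t})$ if $p\mid c$. In the sum over $c$, with the weight $c^{2n-1}$, this prime contributes the factor $p^{-2t}+p^{2t-2n}-2p^{-2n}\leq1$. There are two signs and six vectors for each mirror, which gives the bound.
\end{proof}

\section{Construction of cusp forms}

\subsection{Sections that vanish at infinity}
Let $\YY$ be a connected complex orbifold of dimension $d$, with a Hermitian line bundle of semipositive curvature $\eta$. Fix coordinates and a trivialization near a general point. For a space $J$ of holomorphic sections, let $\mathcal A(J)\subset\Z_{\geq0}^d$ be the set of lexicographically first exponents in the Taylor series of its nonzero elements. If $J$ has finite dimension, then $\#\mathcal A(J)=\dim J$.

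\begin{lem}\label{lem:okounkov}
If $J$ has finite dimension and the norm of each of its elements tends to zero at infinity, then $\vol(\conv\mathcal A(J))\leq\int_\YY\eta^d/d!$.
\end{lem}
\begin{proof}
For $\alpha\in\mathcal A(J)$ choose $s_\alpha\in J$ with first term $z^\alpha$. For constants $C_\alpha>0$ put $u=\log\sum C_\alpha\|s_\alpha\|^2$. Then $\eta+dd^cu\geq0$ where $u$ is finite, and $u\to-\infty$ at infinity. Let $\chi$ be a smooth convex function that is constant near $-\infty$ and equals the identity on $[-M,\infty)$. The function $\chi(u)$ is smooth and constant outside a compact set, and
\[
 \eta+dd^c\chi(u)=(1-\chi')\eta+\chi'(\eta+dd^cu)+\chi''du\wedge d^cu\geq0 .
\]
Stokes' theorem gives $\int_{u>-M}(\eta+dd^cu)^d\leq\int_\YY\eta^d$ for every $M$.

Choose weights $l_1\gg\dots\gg l_d>0$ so that $z^\alpha$ is the only term of least weight in $s_\alpha$ for every $\alpha$. As $t\to0$, the functions $t^{-l\cdot\alpha}s_\alpha(t^{l_1}z_1,\dots,t^{l_d}z_d)$ tend to $z^\alpha$ locally uniformly on $\C^d$. Taking $C_\alpha=t^{-2l\cdot\alpha}$, we obtain
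\[
 \int_{(\C^\times)^d}\Bigl(dd^c\log\sum_\alpha|z^\alpha|^2\Bigr)^d\leq\int_\YY\eta^d .
\]
The left side is $d!\vol(\conv\mathcal A(J))$, by the toric moment map.
\end{proof}

\subsection{Cusp forms with large order of vanishing}\label{subsec:vanishing}
Let $W\neq0$ be isotropic, and move it to $\langle e_1,\dots,e_r\rangle$ by an element of $H(\Q)$. Write $Z=(\tau,b)$, where $\tau$ is the upper left block of size $r$ and $b\in\BB$ consists of the other blocks. A modular form has a Fourier--Jacobi expansion
\begin{equation}\label{eq:FJ}
 F=\sum_TF_T(b)\,e^{2\pi i(T,\tau)},
\end{equation}
in which $T>0$ if $F$ is a cusp form. For a positive definite $S\in U_W$ put $\ord_SF=\min\{(T,S)\mid F_T\neq0\}$. If $S$ is the primitive generator of a ray of a toroidal fan, this is the order of $F$ along the corresponding divisor \cite{AMRT}.

\begin{thm}\label{thm:existence}
Let $n\geq3$, and let $\mathcal S$ be a finite set of positive translations of $L$. Suppose that $R(\beta)+R'(\beta')<1$. For all large and sufficiently divisible $k$ there is a nonzero $F\in S_k(\Gamma_L)$ with $\ord_SF\geq\beta k$ for all $S\in\mathcal S$ and with multiplicity at least $\beta'k$ along every mirror.
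\end{thm}
\begin{proof}
We count the conditions at one subspace $W$, or at one mirror if $A=E$, and then add the results. We may assume that elements of $\mathcal S$ with $\Gamma_L$-equivalent images have the same image.

\emph{Step 1: coordinates.} In both cases we shall write the invariant norm as $|F|^2e^{-k\varphi}$, with
\begin{equation}\label{eq:potential}
 \varphi=\varphi'(b)+f(\Phi),\qquad\Phi=\operatorname{Im}\tau-\psi(b),\qquad\text{and put}\quad\mu=-\nabla f(\Phi)/4\pi .
\end{equation}

For $W$, let $Y'$ be the lower right block of $Y$ and $\Phi$ its Schur complement. Then $\varphi'=-\log\det Y'$ and $f=-\log\det\Phi$. The matrix $4\pi\mu=\Phi^{-1}$ is the Gram matrix $((e_i,e_j)_Z)_{i,j\leq r}$. Let $\Omega$ be the bounded set of $T>0$ with $(T,S)<\beta$ for some $S\in\mathcal S$ with image $W$. The inequality of arithmetic and geometric means gives $4\pi(\mu,S)\geq r\hgt_{L,Z}(W)^{1/r}$ for such $S$. Hence
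\begin{equation}\label{eq:contain}
 \mu(Z)\in\Omega\ \Longrightarrow\ \hgt_{L,Z}(W)<(4\pi\beta/r)^r .
\end{equation}

For a mirror, use the bounded model $Z^*Z<I_n$, with $\varphi=-\log\det(I_n-Z^*Z)$. After transposition if necessary, the mirror is defined by the vanishing of the last row $z$ of $Z=\binom{Z'}{z}$. Then
\[
 \varphi=-\log\det(I_n-Z'^*Z')-\log(1-\|z\|^2),\qquad\|z\|^2=z(I_n-Z'^*Z')^{-1}z^* .
\]
Let $\BB$ be the space of pairs $b=(Z',[z])$, and locally write $z=e^{2\pi i\tau}z_0(b)$. This gives \eqref{eq:potential} with $\|z\|^2=e^{-4\pi\Phi}$, and $\mu=\|z\|^2/(1-\|z\|^2)$ is the function \eqref{eq:mu}. The Taylor expansion in $z$ has the form \eqref{eq:FJ}. Put $\Omega=[0,\beta')$.

In both cases the condition on $F$ is that $F_T=0$ for $T\in k\Omega$.

\emph{Step 2: the coefficients as sections.} Let $\Gamma_1\subset\Gamma_L$ be the stabilizer of $W$ or of the line $vE$. Let $H_0\subset H$ be the centralizer of $U_W$ or the stabilizer of $vE$. Put $\Gamma_0=\Gamma_L\cap H_0(\Q)$, $\YY=\Gamma_0\backslash\BB$, and $d=\dim\BB$. The elements of $\Gamma_0$ that are trivial on $\BB$ translate $\tau$ by a lattice $\Lambda$. For sufficiently divisible $k$, the indices $T$ lie in the dual lattice $\Lambda^*$, and $F_T$ is a section of a line bundle on $\YY$ with norm and curvature
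\[
 \|F_T\|^2=|F_T|^2e^{-k\varphi'-4\pi(T,\psi)},\qquad\eta_{k,T}=dd^c\bigl(k\varphi'+4\pi(T,\psi)\bigr).
\]
By \eqref{eq:potential} we have $\omega=\eta_{1,\mu}+\frac i{2\pi}\sum f_{jl}\,\partial\Phi_j\wedge\bar\partial\Phi_l$, where $(f_{jl})$ is the Hessian of $f$. The second term has rank $N-d$. On a fiber over $\BB$, its volume form is $d\operatorname{Re}\tau\,d\mu$. It follows that $\eta_{k,T}\geq0$ for $k>0$ and $T\geq0$, and that for a bounded measurable set $\Omega'$ of such $T$,
\begin{equation}\label{eq:DH}
 \vol\bigl(\Gamma_0\backslash\mu^{-1}(\Omega')\bigr)=\int_{\Omega'}P(1,T)\,dT,\qquad P(k,T)=\frac1{d!}\int_\YY\eta_{k,T}^d .
\end{equation}
Here $\Lambda^*$ has covolume one for $dT$, and $P$ is a homogeneous polynomial of degree $d$.

If $F$ is a cusp form, then $\|F_T\|$ tends to zero at infinity in $\YY$. Indeed, fix a value of $\Phi$. Then $\|F_T(b)\|$ is at most a constant times the maximum of the norm of $F$ over the points above $b$ with this value. The level set of $\Phi$ is an orbit of $H_0(\R)$. Since $H_0$ has no nontrivial rational character, $\Gamma_0\backslash H_0(\R)\to\Gamma_L\backslash H(\R)$ is proper \cite{Bo}. The claim follows because the norm of $F$ tends to zero at infinity in $X_{\Gamma_L}$.

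\emph{Step 3: a uniform bound.} Let $J_{k,T}=\{F_T\mid F\in S_k(\Gamma_L)\}$. We show that there is a pair $(k_0,T_0)$ with
\begin{equation}\label{eq:uniform}
 \dim J_{k,T}\leq P(k+k_0,T+T_0)\qquad\text{for all }k,T .
\end{equation}
This is clear if $d=0$, so let $d>0$. The spaces $J_{k,T}$ generate an algebra graded by $(k,T)$. We claim that the quotients of its elements of equal degree contain a coordinate system at a general point of $\BB$. Otherwise they are all annihilated by a nonzero local holomorphic vector field $\vartheta$. For a nonzero homogeneous element $G$, the function $\vartheta G/G$ then depends only on the degree, and does so additively. So it equals $kg_0+2\pi i(T,g)$ for meromorphic $g_0$ and $g$. The nonzero field $\vartheta-(g,\partial_\tau)$ multiplies every cusp form of weight $k$ by $kg_0$. It therefore annihilates the function field of $X_{\Gamma_L}$, which is absurd.

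We can thus choose $G_0,\dots,G_d$ of equal degree such that the $G_i/G_0$ are coordinates centered at a general point where $G_0\neq0$. Let $J_0$ be spanned by the products of $d$ of the $G_i$, with repetition allowed, and let $(k_0,T_0)$ be its degree. Then $\mathcal A(J_0)\supset\{0,1\}^d$. Hence $\conv\mathcal A(J_{k,T}J_0)$ contains $\dim J_{k,T}$ unit cubes with disjoint interiors. Lemma~\ref{lem:okounkov} gives \eqref{eq:uniform}.

\emph{Step 4: summation.} The vanishing of $F_T$ depends only on the $\Gamma_1$-orbit of $T$. For a mirror put $\Omega'=\Omega$. For $W$, fix a general $S_0>0$, and let $\Omega'$ consist of the $T\in\Omega$ that minimize $(\,\cdot\,,S_0)$ on $\Gamma_1T\cap\Omega$. The group $\Gamma_1/\Gamma_0$ acts properly discontinuously on the cone and preserves the determinant. So $\Omega'$ has a boundary of measure zero, meets every orbit that meets $\Omega$, and meets almost every such orbit only once. By \eqref{eq:uniform} and \eqref{eq:DH}, the number of conditions is at most
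\[
 \sum_{T\in k\Omega'\cap\Lambda^*}P(k+k_0,T+T_0)=\Bigl(\vol\bigl(\Gamma_1\backslash\mu^{-1}(\Gamma_1\Omega)\bigr)+o(1)\Bigr)k^N .
\]
Add these bounds over the finitely many classes of subspaces and mirrors. By \eqref{eq:contain} and unfolding, the sum of the volumes is at most $(R(\beta)+R'(\beta'))\vol(X_{\Gamma_L})$. The theorem follows from \eqref{eq:HM}.
\end{proof}

\subsection{Theta series of degree four}
Let $A=E$ and $n=4$. We call $L$ \emph{exceptional} in the following cases, where all types not mentioned are zero.
\begin{enumerate}
\item[(a)] $D\in\{3,4\}$, and all types are zero.
\item[(b)] $D\in\{3,4\}$, and $t_p=1$ at the ramified prime.
\item[(c)] $D=3$ and $t_2=1$.
\end{enumerate}

Put $\nu=3$ if $D=3$ and $\nu=2$ if $D=4$. There is an $\OO$-lattice $\mathcal E\subset\C^4$ that is isometric to $E_8$ for the form $2\operatorname{Re}(x^*y)$ and whose unitary automorphism group is the Shephard--Todd group $G_{32}$ or $G_{31}$, respectively. This group is generated by reflections of order $\nu$ \cite{LT}. Summing over the matrices with columns in $\mathcal E$, define
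\[
 \Theta(Z)=\sum_{X\in\mathcal E^4}\det(X)^\nu e^{2\pi i\tr(X^*XZ)},\qquad
 \mathcal J(g,Z)=\det(g)^{-2-\nu}\det(cZ+d)^{4+\nu}.
\]

\begin{lem}\label{lem:theta}
The series $\Theta$ is nonzero and satisfies $\Theta(gZ)=\mathcal J(g,Z)\Theta(Z)$ for $g\in\Gamma_{L_0}$. For each positive translation $S$ of $L_0$ we have $\ord_S\Theta\geq1$. If $D=3$ and $S$ has rank at least two, then $\ord_S\Theta\geq2$.
\end{lem}
\begin{proof}
Since $\OO$ is Euclidean, $\Gamma_{L_0}$ is generated by the integral translations, the matrices $\diag(U,U^{*-1})$, and $J_4$. The transformation law is immediate for the first two kinds. The polynomial $\det(X)^\nu$ is harmonic of degree $4\nu$, so $\det(X)^\nu e^{-2\pi\tr X^*X}$ is its own Fourier transform. Substituting $XY^{1/2}$ for $X$ and applying Poisson summation gives $\Theta(iY^{-1})=\det(Y)^{4+\nu}\Theta(iY)$. This is the law for $J_4$.

If $X_0$ is a basis of $\mathcal E$, the Fourier coefficient at $X_0^*X_0$ is $\sum_g\det(gX_0)^\nu$, summed over the automorphisms of $\mathcal E$. It is nonzero because $\det(g)^\nu=1$.

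Since $\OO$ is a principal ideal domain, we can move the image of $S$ to $\langle e_1,\dots,e_r\rangle$ by $\Gamma_{L_0}$. Every index $T$ in \eqref{eq:FJ} is the Gram matrix of $r$ independent vectors of $\mathcal E$, so $(T,S)$ is a positive integer. If $D=3$, then $\sqrt{-3}\,T$ is integral, and $(T,S)\geq r(\det T\det S)^{1/r}\geq r/\sqrt3$.
\end{proof}

Because $\OO$ is a principal ideal domain, every lattice $M$ with all types zero has a hyperbolic basis, so $M=g^{-1}L_0$ with $g\in H(\Q)$. Put $\Theta_M(Z)=\mathcal J(g,Z)^{-1}\Theta(gZ)$. This depends only on $M$, and the assignment $M\mapsto\Theta_M$ is equivariant under $H(\Q)$.

\begin{prop}\label{prop:exceptional}
For each exceptional lattice $L$ there are an integer $j\geq1$ and a nonzero modular form $F$ of weight $(4+\nu)j<8j$ for $\Gamma_L$ with the following properties. It satisfies $\ord_SF\geq j$ for every positive translation $S$ of $L$, and it has multiplicity at least $2j$ along every mirror.
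\end{prop}
\begin{proof}
By Lemma~\ref{lem:split}, mirrors occur only in case (b) with $D=3$. In case (a) take $F=\Theta_L$.

In case (b) take $\Pi=\sqrt{-3}$ or $1+\sqrt{-1}$. On $L^\vee/L\simeq\mathbb F_p^2$ the quadratic form $\langle x,x\rangle/\sqrt{-D}$ modulo $\Z$ is hyperbolic. So exactly two lattices $M,M'$ of type zero contain $L$, and $\Gamma_L$ permutes them. We may assume that $M=L_0$ and $M'=\diag(U,U^{*-1})L_0$ with $U=\diag(\Pi,1,1,1)$. Then the least determinants of the Fourier indices of $\Theta_M$ and $\Theta_{M'}$ differ. Hence $\Theta_\pm=\Theta_M\pm\Theta_{M'}$ are both nonzero. Take $F=\Theta_+\Theta_-$ and $j=2$.

For $t=1$ a Hermitian matrix satisfying \eqref{eq:entries} is integral, since $\Pi^{-1}\oo\cap\Q_p=\Z_p$. Thus every positive translation of $L$ preserves $M$, and therefore also $M'$. This gives $\ord_SF\geq2$.

A hexaflection $s\in\Gamma_L$ interchanges $M$ and $M'$ by Lemma~\ref{lem:split}, so $\Theta_\pm(sZ)=\pm\mathcal J(s,Z)\Theta_\pm(Z)$. Let $Z$ lie on its mirror, let $\lambda$ be its normal eigenvalue, and let $V_1$ be spanned by the columns of $\binom Z{I_4}$. The tangent space is $\operatorname{Hom}(V_1,\C^8/V_1)$, and $\det(cZ+d)=\det(s|V_1)$. If $v\in V_1$, then $\lambda=\zeta^{-1}$ and $\mathcal J(s,Z)=\lambda^4$. Otherwise $\lambda=\zeta$ and $\mathcal J(s,Z)=\lambda$. As $\lambda^3=-1$, the multiplicities of $\Theta_+$ and $\Theta_-$ along the mirror are congruent to $1$ and $4$ modulo $6$, in some order. So $F$ has multiplicity at least $5$.

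In case (c), the Hermitian plane $L^\vee/L$ over $\mathbb F_4$ has three isotropic lines. They give three lattices $M_1,M_2,M_3$ of type zero. Take $F=\prod\Theta_{M_i}$ and $j=3$. A positive translation $S$ of $L$ is skew adjoint and so acts on $L^\vee/L$. If it acts as zero, it preserves each $M_i$, and $\ord_SF\geq3$. Otherwise its image is an isotropic line, say $M_1/L$. Then $S$ preserves $M_1$, and $2S$ preserves $M_2$ and $M_3$. Hence $\ord_SF\geq\ord_S\Theta_{M_1}+1$, and it remains to show that $\ord_S\Theta_{M_1}\geq2$.

For rank at least two this is Lemma~\ref{lem:theta}. For rank one write $S=cx\langle x,\cdot\,\rangle$ with $x$ primitive in $L_2^\vee$. Then $x\in M_{1,2}\setminus L_2$, so $\langle x,L_2^\vee\rangle=\frac12\oo$. The inclusion $SL^\vee\subset L^\vee$ gives $c\in2\Z_2$. Thus $S/2$ preserves $M_1$, which proves the inequality.
\end{proof}

\section{Singularities and Kodaira dimension}

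\subsection{Elements of small age}
In this subsection $n\geq3$, and $n\geq4$ if $A=E$ and $D\leq4$. The age of a linear map of finite order with eigenvalues $e^{2\pi i\alpha_l}$, $0\leq\alpha_l<1$, is $\sum\alpha_l$. The following lemma refines the argument of \cite[Proposition~4.5]{HM2}.

\begin{lem}\label{lem:age}
Let $s\in H(\Q)$ be a noncentral element of finite order with age less than one at a fixed point in $\HH$. Then $s$ is a hexaflection times a central root of unity.
\end{lem}
\begin{proof}
The set of eigenvalues of $\mathrm{Ad}(s)$ is stable under $\operatorname{Gal}(\overline\Q/\Q)$. If all conjugates of a root of unity have argument in $(-2\pi/3,2\pi/3)$, its order is $1$, $4$, $6$, or $10$.

Let $A=E$. The tangent eigenvalues are $\lambda_i/\lambda_j'=e^{2\pi i\alpha_{ij}}$, where $\lambda_i$ and $\lambda_j'$ are the eigenvalues on the two definite subspaces. For $i\neq k$ and $j\neq l$, the sums $\alpha_{ij}+\alpha_{kl}$ and $\alpha_{il}+\alpha_{kj}$ lie in $[0,1)$ and agree modulo $\Z$, so they coincide. We can therefore choose arguments $2\pi x_i$ of $\lambda_i$ and $2\pi y_j$ of $\lambda_j'$ with $\alpha_{ij}=x_i-y_j\geq0$. The age is $n(\sum x_i-\sum y_j)\geq n(\max x_i-\min y_j)$. So any two of the $2n$ numbers $x_i,y_j$ differ by less than $1/3$, and hence by $0$, $\frac1{10}$, $\frac16$, $\frac14$, or $\frac3{10}$.

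No nonzero member of this list is a sum of two nonzero members, so exactly two values occur. By Galois stability their difference $\alpha$ is $\frac16$ or $\frac14$. Either all $x_i$ take the larger value or all $y_j$ take the smaller one. Thus the age is $nl\alpha$, where $l$ is the multiplicity of one of the eigenvalues, and so $l=1$. The two eigenvalues then have different multiplicities and lie in $E$. The case $\alpha=\frac14$ would force $D=4$ and $n=3$. Hence $\alpha=\frac16$.

Let $A=B$. Then $s$ lies in a conjugate of $\mathrm U(2n)$, with eigenvalues $\lambda_i$, and the tangent eigenvalues are $\lambda_i\lambda_j=e^{2\pi i\alpha_{ij}}$ for $i<j$. As before, $\alpha_{ij}+\alpha_{kl}=\alpha_{ik}+\alpha_{jl}$ for distinct indices. So $\alpha_{ij}=x_i+x_j$ for real numbers that we order as $x_1\geq\dots\geq x_{2n}$. The age is $(2n-1)(\alpha_{12}+\alpha_{34}+\cdots)$, and hence every $\alpha_{ij}$ is less than $1/5$. The eigenvalues of $\mathrm{Ad}(s)$ are $1$, $(\lambda_i\lambda_j)^{\pm1}$, and $\lambda_i\lambda_k/\lambda_j\lambda_k$. Their arguments lie in $(-2\pi/5,2\pi/5)$, so $\alpha_{ij}\in\{0,\frac16\}$. It follows that $\alpha_{12}=\frac16$ and $\alpha_{34}=0$. Then $x_3=\dots=x_{2n}=0$, and so $(x_1,x_2)=(\frac16,0)$. Thus $\pm s$ is a hexaflection.
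\end{proof}

Put $\theta=\max\{0,6-w/2\}$. Since $\Gamma_L$ contains all central roots of unity, $\Lambda_W$ is also the translation lattice of its image in $\operatorname{Aut}(\HH)$. As in \cite[Section~4.1]{HM2}, take projective admissible fans that are regular for these lattices and in which the stabilizer of a cone fixes it pointwise. Let $\mathcal S_L$ be a finite set of representatives for the primitive generators of their rays.

\begin{prop}\label{prop:criterion}
Let $F\neq0$ be a modular form of weight $k$ for $\Gamma_L$, and let $j>k/w$ be an integer. Suppose that $\ord_SF\geq j$ for $S\in\mathcal S_L$, and that $F$ has multiplicity at least $\theta j$ along every mirror. Then $X_{\Gamma_L}$ is of general type.
\end{prop}
\begin{proof}
Let $l$ be sufficiently divisible and $G\in S_{l(wj-k)}(\Gamma_L)$. By \eqref{eq:HM}, it suffices to show that $\Xi=F^lG\,(dZ)^{lj}$ is regular on a resolution of the toroidal compactification. Locally the compactification is the quotient of $\HH$, or of a smooth partial compactification of $\Lambda_W\backslash\HH$, by the finite stabilizer of a point $x$. The form $\Xi$ is regular on these charts by the first hypothesis.

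Let $h\neq1$ be an element of the stabilizer with age less than one. We claim that $h$ is induced by a hexaflection in $\Gamma_L$, and that its fixed locus near $x$ is the closure of the image of the mirror. In the interior this is Lemma~\ref{lem:age}.

At the boundary, represent $h$ by $\gamma\in\Gamma_L$. A power of $\gamma$ lies in $1+\Lambda_W$, so its Jordan decomposition is $\gamma=su$ with $s$ of finite order and $u\in1+U_W$. By \cite[Proposition~4.1 and its proof]{HM2}, the element $s$ is noncentral, it fixes a point $Z\in\HH$ with the same image $b\in\BB$ as $x$, and its age at $Z$ is at most $\age(h)$. After multiplying $\gamma$ by a scalar, we may therefore assume that $s$ is a hexaflection. By Lemma~\ref{lem:split} it lies in $\Gamma_L$, and so it represents $h$. The $s$-stable isotropic subspace $W$ lies in $v^\perp$, so $s$ centralizes $U_W$. As $s$ fixes $Z$, it fixes the whole fiber over $b$. Hence the smooth fixed locus of $h$ through $x$ meets the interior in a dense subset. An interior fixed point lies on the mirror, because $sZ'=Z'+S$ implies $Z'=s^6Z'=Z'+6S$. This proves the claim.

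By \cite[Proposition~3.1]{Tai}, an invariant pluricanonical form extends to a resolution of a finite quotient if it does so for the quotient by each cyclic subgroup. Diagonalize a cyclic subgroup, and let $z^{\mathbf m}(dz)^{lj}$ be a term of $\Xi$. On a toric resolution, its order along the divisor of a primitive lattice vector $\alpha$ is $\sum_i\alpha_i(m_i+lj)-lj$. Each such $\alpha$ dominates a unit vector or the vector of angles of some $h\neq1$, so we need only consider the latter. If $\age(h)\geq1$, the expression is nonnegative. Otherwise, by the claim, $h$ has $w/2$ angles equal to $\frac16$ and the others zero. The second hypothesis then bounds the expression below by $\frac16lj(\theta+w/2)-lj\geq0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
A finite cover of a variety of general type is of general type. So by Lemma~\ref{lem:reduced} we may take $\Gamma=\Gamma_L$ with $L$ reduced. If $L$ is exceptional, then $w=8$ and $\theta=2$, and Propositions~\ref{prop:exceptional} and~\ref{prop:criterion} apply.

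Suppose that $A=E$ and $L$ is not exceptional. By Proposition~\ref{prop:numerics} and continuity, there is a rational $\beta>1/w$ with $R(\beta)+R'(\theta\beta)<1$. Theorem~\ref{thm:existence} gives a form that satisfies Proposition~\ref{prop:criterion} with $j=\beta k$. The same argument, with $\beta'=0$, applies to $A=B$ if $L$ has no mirror or if $n\geq4$, where $\theta=0$.

It remains to treat $A=B$ and $n=3$ when $L$ has a mirror. Here $w=10$ and $\theta=1$. By \cite[Theorem~1.3]{HM2}, which rests on \cite{Ya}, every arithmetic subgroup of $H_{B,3}(\Q)$ has a nonzero cusp form $G$ with factor of automorphy $\Nrd(cZ+d)^8$. It has weight $16$ in our convention, and $\ord_SG\geq1$ for all positive translations.

Let a hexaflection have normal eigenvalue $\lambda$. On its mirror the Jacobian is $\lambda^5=\Nrd(cZ+d)^{-5}$, and $\Nrd(cZ+d)$ is a sixth root of unity. Hence $\Nrd(cZ+d)^8=\lambda^4$, and $G$ has multiplicity at least $4$ along the mirror.

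By Proposition~\ref{prop:numerics}, $R(\beta)<1$ for some rational $\beta>1/8$. Theorem~\ref{thm:existence} gives an integer $l$ and a nonzero cusp form $F$ of weight $k<24l$ with $\ord_SF\geq3l$ for $S\in\mathcal S_L$. The product $FG^l$ has weight less than $40l$ and satisfies Proposition~\ref{prop:criterion} with $j=4l$. This proves (1) and (2). Sharpness is shown by the two examples below. \qed

\subsection{Sharpness}
We claim no novelty for these examples. The first variety is related to Prym varieties of cyclic triple covers \cite{Sch}, and the second is of orthogonal type. We give direct arguments, following Aoki's use of the first Fourier--Jacobi coefficient \cite{Ao}.

Take $\Gamma=\Gamma_{L_0}$ and $W=e_1A$. A nonzero $j$-canonical form on a smooth projective model gives a modular form $F$ of weight $k=wj$ whose first nonzero coefficient $F_m$ in \eqref{eq:FJ} has index $m\geq j$. If $X_\Gamma$ is of general type, some pluricanonical form vanishes on the boundary divisor of $W$, and for this form $m>j$.

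\begin{ex}
Let $D=3$, $A=E$, and $n=3$, so that $k=6j$. Write $b=(z,Z')$, where $z\in\C^4$ consists of the off-diagonal blocks, and let $l$ be the multiplicity of $F$ along $z=0$. As functions of $\tau$, the Taylor coefficients of degree $l$ in $z$ are modular forms for $\mathrm{SL}_2(\Z)$ of weight $k+l$ and order at least $m$. Hence $k+l\geq12m$.

For general $Z'$, the function $F_m(\,\cdot\,,Z')$ is a nonzero section of the $m$th power of a polarization $\mathcal M$ on an abelian fourfold, with multiplicity at least $l$ at the origin. By semicontinuity such a section also exists for diagonal $Z'$. Since $\OO$ is the root lattice $A_2$, the fourfold is then a product of two polarized surfaces of the form $\{x_1+x_2+x_3=0\}\subset C^3$, with $C$ an elliptic curve. On each surface $\mathcal M$ is numerically the sum of the three curves $x_i=0$.

Blow up the origin of this surface, with exceptional curve $C_0$. The class $\mathcal M-2C_0$ is the sum of $C_0$ and the three strict transforms. It meets each of them nonnegatively, so it is nef. Since $\mathcal M^2=6$, a nonzero section of $\mathcal M^m$ has multiplicity at most $3m$ at the origin. By the K\"unneth formula $l\leq6m$. Therefore $k\geq6m$, that is, $m\leq j$, and $X_\Gamma$ is not of general type.
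\end{ex}

\begin{ex}
Let $\OO$ be the Hurwitz order and $n=2$, so that $k=6j$. Then $F_m$ is a Jacobi form of weight $k$ and index $m$ for the root lattice $D_4$. Interchanging $e_1$ and $e_2$ shows that it has order at least $m$ at the cusp. So $F_m/\Delta^m$ is a weak Jacobi form of weight $k-12m$, where $\Delta$ is the discriminant form.

By Wirthm\"uller \cite{Wi}, the Weyl invariant weak Jacobi forms for $D_4$ are generated over the elliptic modular forms by forms of weight and index $(0,1)$, $(-2,1)$, $(-4,1)$, $(-4,1)$, and $(-6,2)$. Applying this to the product of the Weyl translates of $F_m/\Delta^m$ gives $k-12m\geq-4m$. This contradicts $m\geq j$ for $j>0$. Hence $X_\Gamma$ has Kodaira dimension $-\infty$.
\end{ex}

\appendix
\section{Estimates for the mean values}

\begin{prop}\label{prop:numerics}
Let $L$ be reduced.
\begin{enumerate}
\item Let $A=E$, with $n\geq4$, or with $n=3$ and $D>31$. If $L$ is not exceptional, then $R(1/w)+R'(\theta/w)<1$.
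\item Let $A=B$ and $n\geq3$. Then $R(1/w)<1$. If $n=3$ and $L$ has a mirror, then $R(1/8)<1$.
\end{enumerate}
\end{prop}

We write $R_r$ for the $r$th term of \eqref{eq:R} and put $\sigma=\prod_p\sigma_{p,1}$. For $r\geq2$ we use only the bound $\sigma_{p,r}\leq1$ of Lemma~\ref{lem:local}.

\subsection{The unitary case}
Let $\chi$ be the character of $E$, and put $\lambda(s)=D^{s/2}\pi^{-(s+1)/2}\Gamma(\frac{s+1}2)L(s,\chi)$. This function increases on $[1,\infty)$, by its Hadamard product. With $h_E$ the class number, we have
\begin{equation}\label{eq:class}
 \lambda(1)=2h_E/|\OO^\times|\leq\sqrt D\,(\log D+2)/\pi .
\end{equation}
Since $\phi(u)=\xi(u)\lambda(u)/(\xi(u+1)\lambda(u+1))$, the product \eqref{eq:cr} telescopes to
\begin{equation}\label{eq:crE}
 c_r=\prod_{j=1}^r\frac{\xi(j)\lambda(j)}{\xi(2l_j)\lambda(2l_j-1)},\qquad l_j=n-r+j .
\end{equation}
Here $\xi(1)$ is read as $1$, and there is an additional factor $\frac12$ if $r=n$. We use
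\[
 \xi(2)=\frac\pi6,\quad\xi(3)=\frac{\zeta(3)}{2\pi},\quad\xi(4)=\frac{\pi^2}{90},\quad\xi(6)=\frac{2\pi^3}{945},\quad\xi(8)=\frac{\pi^4}{1575}.
\]
Take $\beta=1/2n$. Then $R_1=M\sigma$, where
\[
 M=\frac{C_n\lambda(1)D^{1/2-n}}{\zeta(2n)L(2n-1,\chi)},\qquad C_n=\frac{\pi(2\pi^2/n)^{2n-1}}{(2n-1)\,(n-1)!^2}.
\]
We have $C_3<1938$, $C_4<888.5$, and $C_n<142$ for $n\geq5$. The denominator of $M$ is at least $\zeta(2n)/\zeta(2n-1)$, which exceeds $0.98$ for $n=3$ and $0.99$ for $n\geq4$.

\medskip\noindent\emph{The case $n\geq5$.}
We have $M<0.35$, by the values $\lambda(1)=\frac13,\frac12$ for $D=3,4$ and by \eqref{eq:class} for $D\geq7$. The function $\xi$ is logarithmically convex on $(1,\infty)$, and its least value at an even integer is $\xi(8)>1/17$. Since $j\leq 2l_j-1$, every factor of \eqref{eq:crE} is at most $17$. Hence
\[
 \sum_{r\geq2}R_r\leq\frac{17^2(\pi/5)^{16}}8+\frac15\sum_{r\geq3}\bigl(17(2\pi/15)^5\bigr)^r<0.03 .
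\]
The term $R'$ occurs only for $D=3$ and $n=5$, where Proposition~\ref{prop:mirrors} gives $R'(1/10)<0.001$.

\medskip\noindent\emph{The case $n=4$.}
Formula \eqref{eq:crE} gives $c_2\leq8c_1$, $c_3\leq14c_1$, and $c_4\leq24$. Therefore
\begin{equation}\label{eq:n4}
 R(1/8)\leq M(\sigma+0.022)+10^{-5}.
\end{equation}
For $D=3,4,7$ the product $\zeta(8)L(7,\chi)$ exceeds $0.996$, $1.003$, $1.011$. So $M$ is less than $6.36$, $3.47$, $0.97$, respectively. We also have $M<0.97$ for $D=8$, where $h_E=1$, and for $D\geq11$ by \eqref{eq:class}. Thus \eqref{eq:n4} is less than $0.992$ whenever $D\geq7$.

For $D=3,4$ we need the local factors. At the ramified prime, Lemma~\ref{lem:cells} gives $\mu_t=(1-p^{-t})/(1-p^{-8})$, so $\sigma_{p,1}\leq p^{-t}+p^{-7}$. At an inert prime, Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:g}
 \sigma_{p,1}\leq\frac{g_p(t)+g_p(4-t)}{g_p(4)},\qquad g_p(t)=\sum_{l=0}^{t-1}(p^{2l+1}+p^{-2l}).
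\end{equation}
This is less than $0.271$ for $(p,t)=(2,1)$, and less than $0.132$ for every other pair with $t\in\{1,2\}$. If $D=4$ and $L$ is not exceptional, it follows that $\sigma<0.258$ and $R(1/8)<0.972$.

If $D=3$, Proposition~\ref{prop:mirrors} gives $R'(1/4)\leq0.0059\,(3^{t_3}-1)$. For a lattice that is not exceptional we obtain the following upper bounds.
\[
\begin{array}{c|ccccc}
 t_3 & 0 & 1 & 2 & 3 & 4\\ \hline
 \sigma & 0.132 & 0.091 & 0.112 & 0.038 & 0.013\\
 R(1/8) & 0.98 & 0.72 & 0.86 & 0.39 & 0.23\\
 R'(1/4) & 0 & 0.02 & 0.05 & 0.16 & 0.48
\end{array}
\]
In each column the last two entries have sum less than one.

\medskip\noindent\emph{The case $n=3$ and $D\geq35$.}
We have $h_E=2$ for $D=35$, $h_E\leq4$ for $39\leq D\leq43$, and $h_E\leq5$ for $47\leq D\leq68$. Together with \eqref{eq:class} for $D\geq71$, this gives $M<0.84$. Moreover,
\[
 \frac{\lambda(2)}{\lambda(5)}\leq\frac{\lambda(2)}{\lambda(3)}\leq\frac{\pi\zeta(2)}{2\sqrt D\,\zeta(3)}<0.364 .
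\]
By \eqref{eq:crE} we get $c_2<1.74c_1$ and $c_3<4.9$. Hence $R_2<0.08M$ and $R_3<0.07$, so $R(1/6)<0.98$. This proves part~(1).

\subsection{The quaternionic case}
We have $D\geq2$, and $\zeta_B(u)/\zeta_B(u')$ increases when the factors at the primes dividing $D$ are omitted, for $2<u<u'$. The residue of $\zeta_B$ at $2$ is $\zeta(2)\prod_{p\mid D}(1-p^{-1})$. It follows that
\[
 \phi(2)<2.71,\qquad\phi(3)<2.9,\qquad\phi(4)<1.22,\qquad\phi_0(5)<1.21,
\]
and that all other factors in \eqref{eq:cr} are less than one. The factor $\phi(4)$ occurs at most twice, and each of the other three at most once. Hence $c_r<15$ for all $n$ and $r$.

For $n\geq4$ we have $4\pi/w<0.9$, $\kappa_1\geq13$, and $\kappa_r\geq7$. Therefore
\[
 R(1/w)<\frac{15}{13}\,0.9^{13}+\frac{15}7\sum_{r\geq2}0.45^{7r}<0.3 .
\]

For $n=3$ we have
\[
 c_1=\phi(2)\phi(4)\phi(5)\phi(7)\phi_0(9)\leq\frac{17.05}{D^4}\,\frac{\zeta(4)}{\zeta(6)}\prod_{p\mid D}(1-p^{-1})<0.57 .
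\]
For $\beta\leq1/8$ the bound $c_r<15$ gives $R_2+R_3<0.08$. Hence
\[
 R(1/10)<0.58,\qquad R(1/8)<3.7\,\sigma_{3,1}+0.08 .
\]
It remains to show that $\sigma_{3,1}<0.13$ if $L$ has a mirror. If $3\mid D$, then $t_3\geq1$ by Lemma~\ref{lem:split}. With $g_3$ as in \eqref{eq:g}, Lemma~\ref{lem:cells} gives $\mu_1=3^5/g_3(3)>0.88$, and the second bound of Lemma~\ref{lem:local} applies.

If $3\nmid D$, then $1\leq t_3\leq5$. Put $v_t=\sum_{l=0}^{t-1}(3^l+3^{-l})$. Separating the supports according to the size of their intersection with $\{1,\dots,t\}$ gives
\[
 \Sigma_t=\frac{\sqrt3}4\,(v_tv_{t-1}+v_{6-t}v_{5-t})+v_tv_{6-t}.
\]
Thus $\Sigma_0>19386$, while $\Sigma_1=\Sigma_5<2446$, $\Sigma_2=\Sigma_4<486$, and $\Sigma_3<276$. By Lemma~\ref{lem:local} we have $\sigma_{3,1}<0.13$. This proves part~(2). \qed

\begin{thebibliography}{AMRT}
\bibitem[Ao]{Ao} H.~Aoki, \emph{Estimating Siegel modular forms of genus $2$ using Jacobi forms}, J. Math. Kyoto Univ. \textbf{40} (2000).
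\bibitem[AMRT]{AMRT} A.~Ash, D.~Mumford, M.~Rapoport, and Y.-S.~Tai, \emph{Smooth compactifications of locally symmetric varieties}, 2nd ed., Cambridge Univ. Press, 2010.
\bibitem[BC]{BC} E.~S.~Barnes and M.~J.~Cohn, \emph{On the inner product of positive quadratic forms}, J. London Math. Soc. \textbf{12} (1975).
\bibitem[Bo]{Bo} A.~Borel, \emph{Introduction aux groupes arithm\'etiques}, Hermann, 1969.
\bibitem[BT]{BT} F.~Bruhat and J.~Tits, \emph{Sch\'emas en groupes et immeubles des groupes classiques sur un corps local. II}, Bull. Soc. Math. France \textbf{115} (1987).
\bibitem[CR]{CR} D.~M.~Cohen and H.~L.~Resnikoff, \emph{Hermitian quadratic forms and Hermitian modular forms}, Pacific J. Math. \textbf{76} (1978).
\bibitem[FMT]{FMT} J.~Franke, Yu.~I.~Manin, and Yu.~Tschinkel, \emph{Rational points of bounded height on Fano varieties}, Invent. Math. \textbf{95} (1989).
\bibitem[Fr]{Fr} E.~Freitag, \emph{Siegelsche Modulfunktionen}, Springer, 1983.
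\bibitem[GHS]{GHS} V.~Gritsenko, K.~Hulek, and G.~K.~Sankaran, \emph{Hirzebruch--Mumford proportionality and locally symmetric varieties of orthogonal type}, Doc. Math. \textbf{13} (2008).
\bibitem[HM1]{HM1} S.~Horinaga and Y.~Maeda, \emph{On the singularities and the Kodaira dimension of unitary Shimura varieties}, arXiv:2609.18146.
\bibitem[HM2]{HM2} S.~Horinaga and Y.~Maeda, \emph{The Kodaira dimension of modular varieties of tube type}, arXiv:2611.41633.
\bibitem[Ka]{Ka} K.~Kaveh, \emph{Toric degenerations and symplectic geometry of smooth projective varieties}, arXiv:1508.00316.
\bibitem[La]{La} R.~P.~Langlands, \emph{The volume of the fundamental domain for some arithmetical subgroups of Chevalley groups}, Proc. Sympos. Pure Math. \textbf{9} (1966).
\bibitem[LT]{LT} G.~I.~Lehrer and D.~E.~Taylor, \emph{Unitary reflection groups}, Cambridge Univ. Press, 2009.
\bibitem[Ma]{Ma} S.~Ma, \emph{On the Kodaira dimension of orthogonal modular varieties}, Invent. Math. \textbf{212} (2018).
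\bibitem[Mu1]{Mu77} D.~Mumford, \emph{Hirzebruch's proportionality theorem in the non-compact case}, Invent. Math. \textbf{42} (1977).
\bibitem[Mu2]{Mu83} D.~Mumford, \emph{On the Kodaira dimension of the Siegel modular variety}, Lecture Notes in Math. \textbf{997}, Springer, 1983.
\bibitem[Sch]{Sch} C.~Schoen, \emph{Hodge classes on self-products of a variety with an automorphism}, Compositio Math. \textbf{65} (1988).
\bibitem[Tai]{Tai} Y.-S.~Tai, \emph{On the Kodaira dimension of the moduli space of abelian varieties}, Invent. Math. \textbf{68} (1982).
\bibitem[We]{We} A.~Weil, \emph{Sur la formule de Siegel dans la th\'eorie des groupes classiques}, Acta Math. \textbf{113} (1965).
\bibitem[Wi]{Wi} K.~Wirthm\"uller, \emph{Root systems and Jacobi forms}, Compositio Math. \textbf{82} (1992).
\bibitem[WN]{WN} D.~Witt Nystr\"om, \emph{Okounkov bodies and the K\"ahler geometry of projective manifolds}, arXiv:1510.00510.
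\bibitem[Ya]{Ya} S.~Yamana, \emph{On the lifting of elliptic cusp forms to cusp forms on quaternionic unitary groups}, J. Number Theory \textbf{130} (2010).
\end{thebibliography}
\end{document}
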